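\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\C{\mathcal{C}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title{Sharpness of the test function method\\ for semilinear damped wave equations\\ in high dimensions via convex integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\footnotesize
\begin{tabular}{ll}
{\bf Keywords:} & semilinear wave equation, scale-invariant damping, lifespan,\\
& Strauss exponent, convex integration, Besicovitch set\\[1mm]
{\bf MSC2020:} & primary 35L71, secondary 35B33, 35B44, 35D30
\end{tabular}
\end{center}

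\begin{abstract}
We consider wave equations with source $|u|^p$ and arbitrary smooth time-dependent damping and mass in dimension $n\ge4$, where there is no comparison principle. For every $p>1$ and all smooth compactly supported data, we prove that the test function method gives the exact threshold for the existence of weak (distributional) solutions. The reason is that strict supersolutions are limits of weak solutions with the same data. In particular, weak solutions are not unique.

For scale-invariant damping and mass we obtain, in the class of weak solutions, the critical exponent and the subcritical lifespans conjectured by Lai, Schiavone and Takamura, including the logarithm on their transition surface. For the undamped equation we obtain global weak solutions for every $p$ above the Strauss exponent $p_S(n)$. We also show that, if finite propagation speed is not imposed, the critical exponent is $\min\{p_S(n),\frac{n-1}{n-3}\}$. For $n\ge7$ this lies strictly below $p_S(n)$.

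The main tool is a perturbation lemma, built from thin static filaments and from high frequency beams arranged along a Besicovitch set.
\end{abstract}

\tableofcontents

\section{Introduction}

This work is concerned with how long a solution can live for the Cauchy problem
\begin{equation}\label{main}
\left\{\begin{aligned}
&Lu:=u_{tt}-\Delta u+b(t)u_t+m(t)u=|u|^p\quad\text{in }\R^n\times(0,T),\\
&u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x).
\end{aligned}\right.
\end{equation}
Throughout, $p>1$, $\e>0$, $b,m\in C^\infty([0,\infty))$ and $f,g\in C_0^\infty(\R^n)$, and these functions are real. Upper bounds for the lifespan are known for many choices of $b$ and $m$, and most are obtained by integrating the equation against non-negative functions. They are regularly conjectured to be optimal. Our purpose is to decide whether this kind of argument loses anything.

We first fix the notion of solution. The identity below is the one by which weak solutions are defined in \cite[Definition 1]{LST}.

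\begin{definition}
A function $u\in L^p_{loc}(\R^n\times[0,T))$ is a weak solution of \eqref{main} on $[0,T)$ if
\begin{equation}\label{weak}
\iint u\,L^*\phi\,dxdt=\e D(\phi)+\iint|u|^p\phi\,dxdt
\end{equation}
for all $\phi\in C_0^\infty(\R^n\times[0,T))$, where $L^*\phi=\phi_{tt}-\Delta\phi-(b\phi)_t+m\phi$ and
\[
D(\phi):=\int_{\R^n}\{(g+b(0)f)\phi(x,0)-f\phi_t(x,0)\}\,dx .
\]
For $0<R\le\infty$ let $\C_R:=\{(x,t):t\ge0,\ |x|\le t+R\}$. The lifespan $T_\e(R)$ is the supremum of those $T$ for which there is a weak solution on $[0,T)$ supported in $\C_R$.
\end{definition}

A finite $R$ gives the support condition usually assumed in blow-up theorems, while $R=\infty$ imposes no condition.

The remainder of the Introduction gives the background and the statements. Section~\ref{sec:lemma} contains the main tool, a perturbation lemma, and the theorems are deduced from it in Section~\ref{sec:proof}.

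\subsection{Equation vs. inequality}

Let $\phi\ge0$ and $p'=p/(p-1)$. If a weak solution is supported in $\C_R$, then \eqref{weak} gives $\e D(\phi)\le J_R(\phi)$, where
\[
J_R(\phi):=\iint_{\C_R}\sup_{s\in\R}\big(sL^*\phi-|s|^p\phi\big)\,dxdt
=\frac{p-1}{p^{p'}}\iint_{\C_R}\frac{|L^*\phi|^{p'}}{\phi^{p'-1}}\,dxdt
\]
and $0/0=0$. This is the test function method of Mitidieri and Pohozaev \cite{MP} and Zhang \cite{Zhang}; see \cite{ISW} for its use at the Strauss exponent. The best bound that it can produce is $\e\le\e_*(T,R)$, where
\[
\e_*(T,R):=\inf\left\{\frac{J_R(\phi)}{D(\phi)}:\ 0\le\phi\in C_0^\infty(\R^n\times[0,T)),\ D(\phi)>0\right\}\in[0,\infty].
\]

The method only uses the inequality $Lu\ge|u|^p$. For equations with a positive kernel and non-negative data, Baras and Pierre \cite{BP} showed that a condition of this type is also sufficient for existence. In that setting, monotone iteration leads from the inequality back to the equation. For wave equations this is restricted to $n\le3$, since in higher dimensions the fundamental solution is not positive. Our first result is that the method is nevertheless exact for $n\ge4$, with no assumption on the sign or size of the data or of the coefficients.

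\begin{theorem}\label{thm:exact}
Let $n\ge4$ and $p>1$, or $n=3$ and $p\ge3$. Let $0<T<\infty$ and $0<R\le\infty$, and let $f,g$ be supported in $\{|x|\le R\}$.
\begin{itemize}
\item If $\e>\e_*(T,R)$, then \eqref{main} has no weak solution on $[0,T)$ supported in $\C_R$.
\item If $\e<\e_*(T,R)$, then for every $T'\in(0,T)$ and $r>0$ it has infinitely many weak solutions on $[0,T')$ supported in $\C_{R+r}$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $\e_*$ is non-increasing in $T$, it follows that
\[
T_\e(\infty)=\sup\{T:\ \e<\e_*(T,\infty)\}
\]
for all but countably many $\e$.
\end{remark}

What replaces monotone iteration is the next theorem. We distinguish two cases:
\begin{itemize}
\item[(A)] $n\ge3$, $p\ge\frac n{n-2}$ and $0<T\le\infty$;
\item[(B)] $n\ge4$, $1<p<\frac n{n-2}$ and $0<T<\infty$.
\end{itemize}
For $T=\infty$, the interval $[0,T]$ means $[0,\infty)$. The \emph{future} of a set $E\subset\R^n\times[0,T]$ consists of the points $(x',t')$ with $t'\le T$ and $|x'-x|\le t'-t$ for some $(x,t)\in E$.

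\begin{definition}
A supersolution is a function $\bar u\in C^2(\R^n\times[0,T])$ which has the initial data in \eqref{main} and satisfies $L\bar u\ge|\bar u|^p$. Its strict set is $\Omega:=\{t>0,\ L\bar u>|\bar u|^p\}$.
\end{definition}

\begin{theorem}\label{thm:flex}
Assume {\rm(A)} or {\rm(B)}, and let $\bar u$ be a supersolution with $\Omega\ne\emptyset$. In case {\rm(B)} assume that $\Omega$ contains its future. Then there is a sequence of distinct weak solutions of \eqref{main} on $[0,T)$ which equal $\bar u$ outside $\Omega$ and converge to $\bar u$ in $C([0,T),L^1_{loc}(\R^n))$.
\end{theorem}

\begin{remark}\label{rem:scope}
All the existence statements of this paper concern weak solutions. We do not claim that they have finite energy. They are not unique, even for $f=g=0$, where $\e_*=\infty$. In particular, we prove no lower bound for the lifespan of energy or classical solutions. Theorem~\ref{thm:exact} says that any better upper bound for those solutions must use their regularity.
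\end{remark}

\begin{remark}
The restriction $n\ge4$ in {\rm(B)} cannot be dropped. Let $n=3$, $p=2$ and $b=m=f=g=0$. For a weak solution supported in a cone, Kirchhoff's formula gives
\[
\int u(x,t)^2dx=\int_{|s-s'|<|y-y'|<2t-s-s'}\frac{u(y,s)^2\,u(y',s')^2}{8\pi|y-y'|}\,dy\,ds\,dy'\,ds'.
\]
Hence $\frac{d^2}{dt^2}\int u\,dx$ is non-decreasing, and this property passes to limits. It fails for the supersolution $\sigma\chi(t)[(t+1)^2-|x|^2]_+^3$ on $[0,1]$, where $\chi(0)=\chi'(0)=0$, $\chi''\ge1$ has a tall narrow bump, and $\sigma$ is small.
\end{remark}

\begin{remark}
We remove the defect in the inequality step by step, following the pattern of convex integration of De Lellis and Sz\'ekelyhidi \cite{DS}. The perturbations are concentrated, as in Buckmaster and Vicol \cite{BV}. Our filaments are related to Pacard's singular solutions of $-\Delta u=u^p$ \cite{Pac}, and our use of Besicovitch sets is modelled on Fefferman's \cite{Fef}. The failure of $L^p$ estimates for $\Box=\p_t^2-\Delta$ when $n\ge4$ goes back to Littman \cite{Lit}. For semilinear waves, anomalous rough solutions were studied by Gimperlein and Oberguggenberger \cite{GO}. Qu and Zhang \cite{QZ} recently proved non-uniqueness by convex integration for a class of equations on the one-dimensional torus.
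\end{remark}

\subsection{Wave equation with scale-invariant damping and mass}

We now specialize to
\begin{equation}\label{scale}
b(t)=\frac{\mu_1}{1+t},\qquad m(t)=\frac{\mu_2}{(1+t)^2},\qquad \delta:=(\mu_1-1)^2-4\mu_2\ge0 .
\end{equation}
In the notation of \cite{LST}, put
\[
\gamma_F(p,\nu)=2-\nu(p-1),\qquad \gamma_S(p,\nu)=2+(\nu+1)p-(\nu-1)p^2 .
\]
The Fujita exponent $p_F(\nu)$ and the Strauss exponent $p_S(\nu)$ are the respective roots in $(1,\infty)$, or $+\infty$ if there is none. Put also
\begin{gather*}
\kappa=\frac{\mu_1-1-\sqrt\delta}2,\qquad h=\frac{\mu_1-1+\sqrt\delta}2f+g,\\
p_{\mu_1,\delta}(n)=\max\{p_F(n+\kappa),p_S(n+\mu_1)\}.
\end{gather*}

After the work of Palmieri and Tu \cite{PT}, Lai, Schiavone and Takamura \cite[Theorem 2]{LST} proved heat-like and wave-like upper bounds for the lifespan of energy solutions when $p<p_{\mu_1,\delta}(n)$. They conjectured that $p_{\mu_1,\delta}(n)$ is critical. They also conjectured that their bounds are optimal, except for a logarithmic gain on the transition surface $p(n-\sqrt\delta)=2$. The table lists some global existence results for $n\ge4$, all in classes of solutions more regular than ours. For low dimensions see \cite{Dab20,HLY,LY}.

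\begin{center}\footnotesize
\begin{tabular}{lll}
\toprule
Authors & Coefficients & Exponent\\
\midrule
D'Abbicco \cite{Dab15} & $\mu_1\ge n+2$, $\mu_2=0$ & $p_F(n)<p\le\frac n{n-2}$\\[1mm]
Palmieri \cite{Pal} & $\delta\ge(n+1)^2$, $\mu_1,\mu_2>0$ & a range above $p_F(n+\kappa)$\\[1mm]
He, Sun, Zhang \cite{HSZ} & $\mu_1\in(0,1)\cup(1,2)$, $\mu_2=0$ & $p_S(n+\mu_1)<p\le\frac{n+\mu_1+3}{n+\mu_1-1}$\\[1mm]
He, Lai \cite{HL} & $\mu_1=1$, $\mu_2=0$ & $p_S(n+1)<p\le\frac{n+4}{n}$\\
\bottomrule
\end{tabular}
\end{center}

For weak solutions, Theorem~\ref{thm:flex} reduces these questions to finding supersolutions, which can be written down for all values of the parameters. We write $A\sim B$ if $A/B$ lies between two positive constants independent of $\e$.

\begin{theorem}\label{thm:scale}
Let $n\ge4$, and let $\mu_1,\mu_2\in\R$ satisfy \eqref{scale}. Let $f,g$ be supported in $\{|x|<R_0\}$, and let $R_0+1\le R<\infty$. The following holds for small $\e$.
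\begin{itemize}
\item If $p>p_{\mu_1,\delta}(n)$, then $T_\e(R)=\infty$. If also $p\ge\frac n{n-2}$, there is a weak solution on $[0,\infty)$ supported in $\C_R$.
\item If $1<p<p_{\mu_1,\delta}(n)$, $f\ge0$, $h\ge0$ and $h\not\equiv0$, then
\[
T_\e(R)\sim\left\{\begin{aligned}
&\e^{-2p(p-1)/\gamma_S(p,n+\mu_1)}&&\text{if }p(n-\sqrt\delta)>2,\\
&\big(\e^p\ln(1/\e)\big)^{-2(p-1)/\gamma_S(p,n+\mu_1)}&&\text{if }p(n-\sqrt\delta)=2,\\
&\e^{-(p-1)/\gamma_F(p,n+\kappa)}&&\text{if }p(n-\sqrt\delta)<2.
\end{aligned}\right.
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $p_{\mu_1,\delta}(n)<p<\frac n{n-2}$ we obtain a solution on every bounded time interval, with the same data, but the solution may depend on the interval. We do not treat $p=p_{\mu_1,\delta}(n)$, nor the subcritical lifespans for $h=0$.
\end{remark}

\subsection{Different critical exponents for different support conditions}

Consider finally $b=m=0$. According to the Strauss conjecture, the critical exponent is $p_S(n)$. For $n\ge4$, blow-up was proved by Sideris \cite{Sid} for $p<p_S(n)$, and by Yordanov and Zhang \cite{YZ} and Zhou \cite{Zhou} for $p=p_S(n)$. Global existence for $p_S(n)<p\le\frac{n+3}{n-1}$ is due to Georgiev, Lindblad and Sogge \cite{GLS}. The full range $p>p_S(n)$ was reached by Shao and Wang \cite{SW} for $n\le9$ and by Zhou and Lu \cite{ZL} for $n=10$. For $n\ge11$ these works need further restrictions on $p$.

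The blow-up proofs use the fact that the solution is supported in a cone. This is automatic for classical solutions, and one might regard it as a technical assumption for weak ones. In fact it affects the critical exponent. Set
\[
p_W(n):=\min\{p_S(n),p_F(n-3)\}=\begin{cases}p_S(n)&\text{if }n=4,5,6,\\ \dfrac{n-1}{n-3}<p_S(n)&\text{if }n\ge7.\end{cases}
\]

\begin{theorem}\label{thm:strauss}
Let $n\ge4$ and $b=m=0$.
\begin{itemize}
\item If $p>p_W(n)$, then for all $f,g\in C_0^\infty(\R^n)$ and small $\e$ there is a weak solution on $[0,\infty)$. If $p>p_S(n)$, it can be taken to be supported in $\C_R$ for some $R<\infty$.
\item If $1<p<p_W(n)$, $f=0$, $g\ge0$ and $g\not\equiv0$, then for no $\e>0$ is there a weak solution on $[0,\infty)$.
\end{itemize}
\end{theorem}

Thus the existence half of the Strauss conjecture holds for weak solutions with no upper restriction on $n$ or $p$. Without the support condition, the blow-up half is false for $n\ge7$, and the critical exponent is heat-like although there is no damping.

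\section{Perturbation lemma}\label{sec:lemma}

Fix an even $\psi\in C_0^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$. We write $B_\ell=\{|x|<\ell\}$. For an interval $I=(t_0-l,t_0+l)$ put
\[
\chi_I(t):=\big[1-(t-t_0)^2/l^2\big]_+^3 .
\]
This function is $C^2$ and is convex near the ends of $I$, so $\chi_I''\ge-C_I\chi_I$ for some $C_I>0$.

The next lemma says that a defect $\lambda$ on a cube can pay for a perturbation $w$ which is small in $L^1$, although $|w|^p$ carries a fixed fraction of the defect.

\begin{lemma}\label{lem:key}
Assume {\rm(A)} or {\rm(B)}. There is $c_0=c_0(n,p)>0$ with the following property. Let $Q=Q'\times I$ be an open cube with closure in $\R^n\times(0,T)$. In case {\rm(A)} let $K=\overline Q$. In case {\rm(B)} let $K$ be a compact neighbourhood, in $\R^n\times(0,T]$, of the future of $\overline Q$. Then for all $\lambda,\eta>0$ and $M\ge1$ there is $w\in C^2(\R^n\times[0,T])$, supported in $K$, such that
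\begin{gather}
\Box w\ge|w|^p+M|w|-\lambda\one_Q-\eta\one_K,\label{key1}\\
\sup_t\|w(\cdot,t)\|_{L^1}\le\eta,\qquad \iint_Q|w|^p\ge c_0\lambda|Q|.\label{key2}
\end{gather}
\end{lemma}

\subsection{Filaments}

\begin{lemma}\label{lem:fil}
Let $n\ge3$. There are $c_1,c_2>0$, depending only on $n,p$, such that the following holds. Fix $\lambda>0$ and $M\ge1$, let $\ell$ be small enough, and put $a=c_1\lambda\ell^n$. Then there is $\Psi\ge0$, compactly supported in $B_\ell$, with $\int\Psi=o(\ell^n)$ as $\ell\to0$ and with these properties.
\begin{itemize}
\item If $p\ge\frac n{n-2}$, then $\Psi$ is smooth, $-\Delta\Psi\ge\Psi^p+M\Psi-\lambda\one_{B_\ell}$, and $\int\Psi^p\ge c_2a$.
\item If $p<\frac n{n-2}$, then $-\Delta\Psi\ge a\delta_0+M(\Psi^p+\Psi)-\lambda\one_{B_\ell}$ as distributions, where $\delta_0$ is the Dirac mass, and $\int\Psi^p=o(\ell^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
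Let $c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$. For $0\le\rho\le\ell/2$ put
\begin{gather*}
U=ac_n(\rho^2+|x|^2)^{-\frac{n-2}2},\qquad S=\psi(|x|/\ell)\{M_0(2U)^p+2MU\},\\
Y=c_n|x|^{2-n}*S,\qquad \Psi=\psi(|x|/\ell)(U+Y).
\end{gather*}
In the first case $M_0=1$ and $\rho>0$ is chosen below; then $-\Delta U\ge0$. In the second case $M_0=M$ and $\rho=0$; then $-\Delta U=a\delta_0$.

Since $S$ is radial, Newton's theorem gives $Y+|x||\nabla Y|\le C|x|^{2-n}\int S$. If $\rho>0$, then $S$ is comparable to a constant on $B_\rho$, so also $Y\le Y(0)\le C\rho^{2-n}\int S$. Hence there is $c=c(n,p)\in(0,1)$ such that
\begin{equation}\label{smallS}
\int S\le ca\quad\Longrightarrow\quad Y\le U .
\end{equation}

Uniformly in $\rho$ we have $\int_{B_\ell}U=O(\ell^{n+2})$, and $U=O(\ell^2)$ for $|x|\ge\ell/2$. In the second case $\int_{B_\ell}U^p=O(\ell^{n+2p})$, so \eqref{smallS} applies. In the first case $\int_{B_\ell}U^p$ is $O(\ell^{n+2p})$ for $\rho=\ell/2$ and tends to infinity as $\rho\to0$. We choose $\rho$ so that it equals $2c_2a$, with $c_2=2^{-p-2}c$. Then \eqref{smallS} applies again, and $\int\Psi^p\ge\int_{B_{\ell/2}}U^p\ge c_2a$.

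In both cases $\Psi\le2U$, which gives the upper bounds for the integrals. In $B_{\ell/2}$ we have $-\Delta\Psi=-\Delta U+S$, which gives the differential inequality there. On the rest of $B_\ell$ we have $-\Delta\Psi\ge-C(n)a\ell^{-n}\ge-\lambda/2$ if $c_1$ is small, while $M(\Psi^p+\Psi)=O(\ell^2)$.
\end{proof}

From now until Subsection~\ref{sub:keyproof} we assume (B). Take $\Psi$ from Lemma~\ref{lem:fil}, with $M+C_I$ in place of $M$. For $0\le G\in C_0^\infty(\R^n)$ with $\int G\le a$, put
\[
V(x,t)=\chi_I(t)\,a^{-1}(\Psi*G)(x).
\]
Then $0\le V\in C^2$. Jensen's inequality gives
\begin{equation}\label{V}
\begin{gathered}
\Box V\ge\chi_IG+M(V^p+V)-\lambda\one_{(\supp G+B_\ell)\times I},\\
\sup_t\int(V+V^p)\,dx=o(\ell^n)\quad\text{uniformly in }G.
\end{gathered}
\end{equation}
As a consequence, we can absorb any error which is small in the norm
\[
\|E\|_*:=\int_{\R^n}\sup_{0\le t\le T}|E(x,t)|\,dx .
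\]

\begin{lemma}\label{lem:abs}
Let $K$ be a compact neighbourhood of a compact set $K_0$ in $\R^n\times(0,T]$, and let $M\ge1$, $\eta>0$. There is $\sigma>0$ such that, for every continuous $E\ge0$ supported in $K_0$ with $\|E\|_*\le\sigma$, some $0\le V\in C^2$ supported in $K$ satisfies
\[
\Box V\ge E+M(V^p+V)-\eta\one_K,\qquad\sup_t\int(V+V^p)\,dx\le\eta .
\]
\end{lemma}

\begin{proof}
Cover $K_0$ by sets $B^j\times\{\chi_{I_j}>1/2\}$, $1\le j\le N$, where the $B^j$ are balls and $(3B^j\times I_j)\cap\{t\le T\}\subset K$. We use \eqref{V} with $\lambda=\eta/N$, with $N^{p-1}M$ in place of $M$, and with a small $\ell$. Put $\sigma=a/3$. There are $0\le G_j\in C_0^\infty(2B^j)$ with $G_j\ge2\sup_tE$ on $B^j$ and $\int G_j\le a$. The sum of the corresponding functions $V_j$ has the required properties.
\end{proof}

\subsection{Beams}

In case (B) the filaments carry too little $L^p$ mass, and we obtain it from waves instead. Two facts make this possible. First, for $n\ge4$ a high frequency outgoing wave can be emitted by a source of negligible norm $\|\cdot\|_*$. Second, $p<2$, so waves which overlap on a small set have negligible $L^p$ mass there.

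\begin{lemma}\label{lem:beam}
There is $c_3=c_3(n,p)>0$ with the following property. Let $B$ be a ball, let $I$ be an open interval with closure in $(0,T)$, and let $a,\sigma>0$. Then there are a smooth function $W$, supported in the future of $B\times I$, and $0\le G\in C_0^\infty(B)$ with $\int G\le a$, such that
\[
\|\Box W\|_*+\|W\|_*+\|e^p\|_*\le\sigma,\qquad\iint_{B\times I}|W|^p\ge c_3a|I|,
\]
where $e:=\big[|W|-(\chi_IG)^{1/p}\big]_+$.
\end{lemma}

\begin{proof}
We may assume that $B$ is centred at the origin. Write $x=(x',y)\in\R^{n-1}\times\R$. We shall choose, in this order, $s$ small, $N$ large, $\rho$ small and $\Lambda$ large. Constants $C(s)$ may depend on $n,p,T,s$ but not on $N,\rho,\Lambda$.

\medskip
\noindent\emph{Step 1: a Besicovitch family of cones.} We use a variant of Keich's construction \cite{Kei}. Put $y_i=T-i(T-2s)/N$ for $0\le i\le N$, and
\[
l_\xi(y)=s\sum_{i=1}^N\xi_i2^{-i}(y_i-y)\quad\text{for }\xi\in\{0,1\}^N,\qquad\varsigma=s2^{-N-1}.
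\]
For each of the $2^{N(n-1)}$ indices $j=(\xi^1,\dots,\xi^{n-1})$ let $l_j=(l_{\xi^1},\dots,l_{\xi^{n-1}})$, and let
\[
\mathcal K_j=\{y>0,\ |x'-l_j(y)|<\varsigma y\}.
\]
This is a cone with vertex $z_j=(l_j(0),0)$.

For $y\le s$ the numbers $y_i-y$ decrease with $i$ and are at least $s$. If $\xi$ and $\tilde\xi$ first differ in place $i$, it follows that $|l_\xi(y)-l_{\tilde\xi}(y)|\ge s2^{-N}(y_i-y)\ge2\varsigma s$. Hence
\begin{equation}\label{disj}
\text{the sets }\mathcal K_j\cap\{y<s\}\text{ are pairwise disjoint.}
\end{equation}

For $y_i\le y\le y_{i-1}$, the terms of $l_\xi(y)$ with index at least $i$ add up to at most
\[
\frac{sT}N\sum_{i'\ge i}2^{-i'}(i'-i+1)\le\frac{4sT}N2^{-i}
\]
in absolute value. So the intervals with centres $l_\xi(y)$ and radius $\varsigma y$ are covered by $2^{i-1}$ intervals of total length at most $sT(4/N+2^{i-N-1})$. Taking products and integrating in $y$, we find
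\begin{equation}\label{bes}
|\mathcal U|\le C(s)/N,\qquad\text{where }\ \mathcal U:=\bigcup_j\mathcal K_j\cap\{2s<y\le T\}.
\end{equation}
The compact set $Z:=\bigcup_j\overline{\mathcal K_j}\cap\{y\le2s\}$ lies in $B_{C(n,T)s}$, and so in $B$.

\medskip
\noindent\emph{Step 2: emission.} Let $r_j=|x-z_j|$. For small $s$ we have $y\le r_j\le2y$ on $\mathcal K_j$. Define
\[
A_j=r_j^{-\frac{n-1}2}\,\psi\Big(\frac{|x'-l_j(y)|}{\varsigma y}\Big)\ \text{ for }y>0,\qquad A_j=0\ \text{ for }y\le0 .
\]
This function is smooth away from $z_j$ and homogeneous of degree $-\frac{n-1}2$ about $z_j$. Thus $\mathcal T_jA_j=0$, where $\mathcal T_j=2\p_{r_j}+(n-1)/r_j$. Since $2^N\varsigma=s/2$,
\begin{equation}\label{mass}
\mathfrak a:=\sum_j\int_{y<s}A_j^p\ge\frac1{C(s)},\qquad\sum_j\int_{y\le2s}A_j^p\le2^n\mathfrak a,\qquad\sum_j\int_{y\le T}A_j^2\le C(s).
\end{equation}

Put $\tilde A_j=(1-\psi(\Lambda r_j))A_j$. By integrating along rays from $z_j$, define $D_j$ by
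\[
\mathcal T_jD_j=(1-\psi(r_j/\rho))\Delta A_j,\qquad D_j=0\ \text{ for }r_j\le\rho/2 .
\]
Both $\tilde A_j$ and $D_j$ are smooth and supported in $\mathcal K_j$. Let $\theta$ be the function $\psi$ rescaled to the middle third of $I$, and let $H(t)=\Lambda^{-1}\theta(t)\sin\Lambda t$. With signs $\iota_j=\pm1$ to be chosen, put
\[
W=\sum_j\iota_j\big\{H'(t-r_j)\tilde A_j+H(t-r_j)D_j\big\}.
\]
This function is supported in the future of $B\times I$. For $t\le T$, its $j$-th term vanishes unless $r_j\le T$. The image of that term under $\Box$ is, up to sign,
\[
H''\,\mathcal T_j\tilde A_j+H'\,(\mathcal T_jD_j-\Delta\tilde A_j)-H\,\Delta D_j .
\]
Here $|H''|\lesssim\Lambda$, $|H'|\lesssim1$, $|H|\le1/\Lambda$, and $\mathcal T_j\tilde A_j$ is supported where $r_j\sim1/\Lambda$. So for $\Lambda\ge1/\rho$ the first two terms vanish for $r_j\ge\rho$ and are $O(r_j^{-(n+3)/2})$, uniformly in $\rho$ and $\Lambda$. Therefore
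\begin{equation}\label{box}
\|\Box W\|_*\le C_{s,N}\,\rho^{\frac{n-3}2}+C_{s,N,\rho}\,\Lambda^{-1}.
\end{equation}
This is where $n\ge4$ is needed.

\medskip
\noindent\emph{Step 3: choice of the signs.} We have $W=\operatorname{Re}(e^{i\Lambda t}F)+W_1$, where
\[
F(x,t)=\sum_j\iota_je^{-i\Lambda r_j}\theta(t-r_j)\tilde A_j,\qquad|W_1|\lesssim\Lambda^{-1}\sum_j(A_j+|D_j|)\one_{\{r_j\le T\}}.
\]
In particular $\||W_1|^p\|_*\to0$ as $\Lambda\to\infty$.

Take the signs independent and uniformly random, and let $F^*(x)=\sup_{t\in\R}|F(x,t)|$. From $(F^*)^2\le2\|F\|_{L^2_t}\|F_t\|_{L^2_t}$ and the Cauchy--Schwarz inequality,
\[
\mathbb E(F^*)^2\le2\|\theta\|_{L^2}\|\theta'\|_{L^2}\sum_jA_j^2=2\|\psi\|_{L^2}\|\psi'\|_{L^2}\sum_jA_j^2 .
\]
Since $p<2$, it follows that $\mathbb E(F^*)^p\le C(\sum_jA_j^2)^{p/2}\le C\sum_jA_j^p$. We integrate the second bound over $Z$. We integrate the first over $\mathcal U$, using H\"older's inequality with \eqref{bes} and \eqref{mass}. By Markov's inequality, for every large $\Lambda$ there are signs for which $W^*:=\sup_{t\le T}|W|$ satisfies
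\begin{equation}\label{upper}
\int_Z(W^*)^p\le C(n,p)\,\mathfrak a,\qquad\int_{\R^n\setminus Z}(W^*)^p\le C(s)N^{\frac p2-1}.
\end{equation}

If $x\in Z$ and $W(x,t)\ne0$, then $t\in\supp\theta+[0,4s]$. For small $s$ this set lies in the middle half of $I$, where $\chi_I\ge1/3$. By \eqref{disj}, for all signs and large $\Lambda$,
\begin{equation}\label{lower}
\iint_{B\times I}|W|^p\ge\frac12\sum_j\int_{y<s}\tilde A_j^p\,dx\int_\R|\theta(t)\cos\Lambda t|^pdt\ge c(p)\,\mathfrak a|I| .
\end{equation}

\medskip
\noindent\emph{Step 4: conclusion.} Choose $0\le G\in C_0^\infty(B)$ with $G\ge3(W^*)^p$ on $Z$ and $\int G\le C_1\mathfrak a$, where $C_1=C_1(n,p)$. Then $e=0$ on $Z$, and $e\le W^*$ elsewhere. By \eqref{upper} and H\"older's inequality,
\[
\frac{\|e^p\|_*}{\mathfrak a}\le C(s)N^{\frac p2-1},\qquad\frac{\|W\|_*}{\mathfrak a^{1/p}}\le C(n,p,T)\,s^{n/p'}+C(s)N^{\frac12-\frac1p}.
\]
These quantities are arbitrarily small for suitable $s$ and $N$. By \eqref{box}, so is $\mathfrak a^{-1/p}\|\Box W\|_*$ for suitable $\rho$ and $\Lambda$. It remains to multiply $G$ by $a/(C_1\mathfrak a)$, to multiply $W$ by the $p$-th root of this number, and to use \eqref{lower}.
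\end{proof}

\subsection{Proof for Lemma \ref{lem:key}}\label{sub:keyproof}

For small $\ell$, choose disjoint balls $x_i+B_{2\ell}\subset Q'$, $1\le i\le N$, with $N\ell^n\ge c(n)|Q'|$.

In case (A), take $\Psi$ from Lemma~\ref{lem:fil} with $M+C_I$ in place of $M$. Then $w=\chi_I(t)\sum_i\Psi(x-x_i)$ satisfies \eqref{key1} and \eqref{key2} for small $\ell$.

In case (B) we may assume that $\eta$ is small compared with $\lambda|Q'|$. Let $a=c_1\lambda\ell^n$, and let $W_i,G_i,e_i$ be given by Lemma~\ref{lem:beam} for the ball $x_i+B_\ell$. Let $V_i$ be associated with $G_i$ as in \eqref{V}, with $3^pM$ in place of $M$. The $V_i$ have disjoint supports in $\overline Q$. Fix $\ell$ so small that $\sum_i\sup_t\int(V_i+V_i^p)\,dx\le\eta/3$; this choice is independent of $\sigma$.

Put
\[
W=\sum_iW_i,\qquad e=\sum_ie_i,\qquad E=|\Box W|+M|W|+e^p .
\]
The function $E$ is supported in the future of $\overline Q$, and $\|E\|_*\to0$ as $\sigma\to0$. For small $\sigma$, let $V$ be given by Lemma~\ref{lem:abs} with $3^pM$ and $\eta/3$. Define
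\[
w=\frac W6+\sum_iV_i+V .
\]
Since the $G_i$ have disjoint supports, $|W|\le(\chi_I\sum_iG_i)^{1/p}+e$. Hence
\[
|w|^p\le\chi_I\sum_iG_i+e^p+3^p\Big(\sum_iV_i^p+V^p\Big).
\]
Adding the inequalities for $\Box V_i$ and $\Box V$ now gives \eqref{key1}. The first bound in \eqref{key2} is clear for small $\sigma$.

On $(x_i+B_\ell)\times I$ we have $|W-W_i|\le e$. Thus, for small $\sigma$,
\[
\iint_Q|W|^p\ge\tfrac12Nc_3a|I|\ge c(n,p)\lambda|Q| .
\]
The $p$-th powers of $\sum_iV_i$ and $V$ have integrals at most $\eta|I|$ over $Q$, so the second bound in \eqref{key2} follows. \qed

\section{Proof for Theorems}\label{sec:proof}

We remove the damping by the Liouville transform $v=e^{\mathfrak b}u$, where $\mathfrak b(t)=\frac12\int_0^tb$. Problem \eqref{main} becomes
\[
Pv:=\Box v+q(t)v=k(t)|v|^p,\qquad(v,v_t)|_{t=0}=\e(f,g_1),
\]
with $q=m-b'/2-b^2/4$, $k=e^{-(p-1)\mathfrak b}$ and $g_1=g+b(0)f/2$. If test functions are multiplied by $e^{-\mathfrak b}$, then weak solutions, supersolutions and $\e_*$ are all preserved. From now on $D(\phi)=\int(g_1\phi-f\phi_t)(x,0)\,dx$. We write
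\[
d[v]:=Pv-k|v|^p
\]
for the \emph{defect}, and note that it is a concave function of $v$.

\subsection{Proof for Theorem \ref{thm:flex}}

Let $v_0$ be the given supersolution. Fix a smooth weight $\omega$ on $\R^n\times[0,T]$ which is positive for $t<T$ and satisfies $\iint\omega\,d[v_0]<\infty$. If $T<\infty$ we also require $\omega=\omega_t=0$ at $t=T$. Put $\mathcal E(v)=\iint\omega\,d[v]$.

For $v$ in a bounded subset of $\R$ and all $w\in\R$,
\begin{equation}\label{BL}
\big||v+w|^p-|v|^p-|w|^p\big|\le\tfrac12|w|^p+C|w| .
\end{equation}
If $w\in C^2$ is supported in a compact set $K\subset\Omega$, then $\iint\omega Pw=\iint wP\omega$, and therefore
\begin{equation}\label{drop}
\mathcal E(v+w)\le\mathcal E(v)-\frac12\iint\omega k|w|^p+C(v,K)\sup_t\|w(\cdot,t)\|_{L^1}.
\end{equation}

\medskip
\noindent\emph{Claim.} There is $c>0$ with the following property. Let $v$ be a supersolution with strict set $\Omega$ and $\mathcal E(v)<\infty$, and let $\eta_0>0$. Then there is a supersolution $v'$ with strict set $\Omega$ such that $v'-v$ has compact support in $\Omega$ and
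\[
\mathcal E(v')\le(1-c)\mathcal E(v),\qquad\iint\omega k|v'-v|^p\le4\mathcal E(v),\qquad\sup_t\|v'-v\|_{L^1}\le\eta_0 .
\]

To prove this, choose finitely many cubes $Q_i$ with disjoint closures in $\Omega\cap\{t<T\}$ such that
\[
\sum_i\lambda_i|Q_i|\inf_{Q_i}\omega\ge\frac14\mathcal E(v),\qquad\text{where }\lambda_i:=\frac12\inf_{Q_i}d[v].
\]
Let $K_i\subset\Omega$ be associated with $Q_i$ as in Lemma~\ref{lem:key}. In case (B) this is possible because $\Omega$ is relatively open and contains its future. Put $k_i=2\max_{K_i}k$. Then $\inf_{Q_i}k\ge c'k_i$ with $c'>0$ independent of $v$. In case (A) we arrange this by taking the cubes small, and in case (B) it holds because $T<\infty$.

We treat the cubes one after another. Let $\tilde v$ be the function reached before the $i$-th step. Multiplying the function in Lemma~\ref{lem:key} by $k_i^{-1/(p-1)}$, we obtain, for any $M$ and $\eta$, a function $w_i$ supported in $K_i$ with
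\begin{gather*}
\Box w_i\ge k_i|w_i|^p+M|w_i|-\lambda_i\one_{Q_i}-\eta\one_{K_i},\\
\sup_t\|w_i\|_{L^1}\le\eta,\qquad k_i\iint_{Q_i}|w_i|^p\ge c_0\lambda_i|Q_i| .
\end{gather*}
Take $M$ large in terms of the bounds for $\tilde v,q,k$ on $K_i$. Then \eqref{BL} gives
\[
d[\tilde v+w_i]\ge d[\tilde v]-\lambda_i\one_{Q_i}-\eta\one_{K_i}.
\]
Now take $\eta$ so small that the new defect is positive on $K_i$ and still exceeds $\frac32\lambda_j$ on $\overline{Q_j}$ for $j>i$. Outside $K_i$ the defect is unchanged.

Let $v'=v+\sum_iw_i$. If each $\eta$ is small enough, then \eqref{drop}, applied at each step, gives the first inequality of the Claim with $c=c_0c'/16$. The third inequality is clear. The second follows from $\mathcal E(v')\ge0$ and from \eqref{drop} applied to $v$, $v'-v$ and $\bigcup_iK_i$. This proves the Claim.

\medskip
Iterating the Claim from $v_0$, with $2^{-j}\eta_0$ at stage $j\ge1$, we obtain supersolutions $v_j$ with $\mathcal E(v_j)\le(1-c)^j\mathcal E(v_0)$. They converge in $L^p_{loc}(\R^n\times[0,T))$ and in $C([0,T),L^1_{loc})$ to some $v$, and $d[v_j]\to0$ in $L^1_{loc}(\R^n\times[0,T))$. Passing to the limit in
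\[
\iint v_jP\phi=\e D(\phi)+\iint(k|v_j|^p+d[v_j])\phi,
\]
we see that $v$ is a weak solution. It equals $v_0$ outside $\Omega$, and $\sup_t\|v-v_0\|_{L^1}\le\eta_0$. Since $v_0$ is not a solution, letting $\eta_0\to0$ yields infinitely many distinct solutions. \qed

\subsection{Proof for Theorem \ref{thm:exact}}

The first assertion was shown in the Introduction. For the second, it suffices by Theorem~\ref{thm:flex} to find a supersolution on $[0,T']$ which is supported in $\C_{R+r}$ and has strict set $\{t>0,\ |x|<t+R+r\}$.

\medskip
\noindent\emph{Step 1: duality.} Fix $\e_1\in(\e,\e_*)$. For $v$ supported in $\C_R$ and test functions $\phi\ge0$ put
\[
\mathcal L(v,\phi)=\iint(vP\phi-k|v|^p\phi)-\e_1D(\phi).
\]
This is concave in $v$ and linear in $\phi$. By the definition of $\e_*$,
\begin{equation}\label{sup}
\sup_{v\in L^p}\mathcal L(v,\phi)=J_R(\phi)-\e_1D(\phi)\ge0 .
\end{equation}
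If $\phi$ is the $N$-th power of a cut-off function, with $N\ge2p'$, then $|P\phi|\le C\phi^{1/p}$. For such $\phi$, Young's inequality gives
\begin{equation}\label{apriori}
\mathcal L(v,\phi)+\frac12\iint k|v|^p\phi\le C_\phi,
\end{equation}
with a constant which is uniform over translates of $\phi$ in $x$.

Let $\{\phi_i\}$ be a countable dense family of non-negative test functions which includes an exhausting sequence of such powers. For each $j$ the set
\[
\{y\in\R^j:\ \text{there is }v\in L^p\text{ with }y_i\le\mathcal L(v,\phi_i)\text{ for all }i\le j\}
\]
is convex and is stable under decreasing the coordinates. It contains $(-1/j,\dots,-1/j)$. Otherwise, separation would give a convex combination $\phi$ of $\phi_1,\dots,\phi_j$ with $\sup_v\mathcal L(v,\phi)\le-1/j$, contrary to \eqref{sup}.

So there are $v_j$ with $\mathcal L(v_j,\phi_i)\ge-1/j$ for $i\le j$. By \eqref{apriori} a subsequence converges weakly in $L^p_{loc}$ to some $v$ supported in $\C_R$. By semicontinuity and density, $\mathcal L(v,\phi)\ge0$ for all $\phi\ge0$. Hence $\mathcal L(v,\phi)=\int\phi\,d\nu$ for a positive Radon measure $\nu$ on $\R^n\times[0,T)$. By \eqref{apriori}, the masses of $\nu$ and of $|v|^p$ on $(x+B_1)\times[0,T']$ are bounded uniformly in $x$.

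\medskip
\noindent\emph{Step 2: regularization.} Let a superscript $\rho$ denote mollification in $x$ at scale $\rho<r/4$. Step 1 gives
\[
v^\rho=\e_1(f^\rho+tg_1^\rho)+\int_0^t(t-s)\{\Delta v^\rho-qv^\rho+k(|v|^p)^\rho\}\,ds+\int_{[0,t]}(t-s)\,\nu^\rho(x,ds).
\]
So $v^\rho$ and all its $x$-derivatives are bounded and Lipschitz on $\R^n\times[0,T']$. Put $G_0=\Delta v^\rho-qv^\rho+k|v^\rho|^p$. Given $\eta>0$, choose a smooth $G_1$ with bounded derivatives, supported in $\C_{R+r/2}$, such that $G_0-\eta\le G_1\le G_0$. Write
\[
v^\rho=A+V,\qquad A=\e_1(f^\rho+tg_1^\rho)+\int_0^t(t-s)G_1\,ds .
\]
Since $(|v|^p)^\rho\ge|v^\rho|^p$, the function $V$, extended by zero to $t<0$, is convex in $t$.

Let $\tilde V$ be the convolution of $V$ in $t$ with a mollifier supported in a short interval $(0,t_1)$, and let $\tilde v=A+\tilde V$. Then $\tilde v$ is smooth, is supported in $\C_{R+r/2}$, has data $\e_1(f^\rho,g_1^\rho)$, and satisfies $\tilde v_{tt}\ge G_1$. As $t_1\to0$, $\tilde v\to v^\rho$ and $\Delta\tilde v\to\Delta v^\rho$ uniformly. So for small $t_1$,
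\begin{equation}\label{almost}
d[\tilde v]\ge-2\eta\one_{\C_{R+r/2}} .
\end{equation}

\medskip
\noindent\emph{Step 3: strictness and the data.} Let $\Gamma=[(t+R+r)^2-|x|^2]_+^3$, or $\Gamma=1$ if $R=\infty$. Then $\Gamma\in C^2$, $\Box\Gamma\ge0$ and $\Gamma_t\ge0$. Let $\chi$ solve $\chi''=1+\chi\max_{[0,T']}|q|$ with $\chi(0)=\chi'(0)=0$. Then
\begin{equation}\label{Gamma}
P(\chi\Gamma)\ge\Gamma\quad\text{for }0\le t\le T'.
\end{equation}
Put $\vartheta=\e/\e_1$ and
\[
z=3\sigma\chi\Gamma+\frac\e{1-\vartheta}\{f-f^\rho+t(g_1-g_1^\rho)\}.
\]
For $t\le T'$, $\Gamma$ is bounded above, and it is bounded below by a positive constant on $\C_{R+r/2}$. Taking first $\sigma$ and then $\rho$ small, we get $d[z]\ge\sigma\Gamma$. The function $\bar v=\vartheta\tilde v+(1-\vartheta)z$ has data $\e(f,g_1)$. By concavity and \eqref{almost}, $d[\bar v]\ge\frac12(1-\vartheta)\sigma\Gamma$ if $\eta$ is small. This is the required supersolution. \qed

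\subsection{Proof for Theorem \ref{thm:scale}}

Let $\tau=1+t$. Now $q=(1-\delta)/(4\tau^2)$ and $k=\tau^{-\mu_1(p-1)/2}$. Put
\[
\beta=\frac2{p-1}-\frac{n+\mu_1-1}2,\qquad\alpha_0=\frac{n-\sqrt\delta}2,\qquad\alpha_*=\min\Big\{\frac1p,\alpha_0\Big\}.
\]
Then
\[
\beta-\frac1p=\frac{\gamma_S(p,n+\mu_1)}{2p(p-1)},\qquad\beta-\alpha_0=\frac{\gamma_F(p,n+\kappa)}{p-1}.
\]
So $\beta-\alpha_*$ has the sign of $p_{\mu_1,\delta}(n)-p$. For $T\ge3$ let $\ell_T=\ln T$ if $\alpha_0=1/p$, and $\ell_T=1$ otherwise. In the subcritical case we must show that $T_\e(R)$ is comparable to the solution $T$ of
\begin{equation}\label{law}
\e^p\,\ell_T\,T^{p(\beta-\alpha_*)}=1 .
\end{equation}

\medskip
\noindent\emph{Step 1: barriers.} We have
\[
d[\tau^{-\frac{n-1}2}W]=\tau^{-\frac{n+3}2}\big(\mathcal PW-\tau^{(p-1)\beta}|W|^p\big),\qquad\mathcal P:=\tau^2\Box-(n-1)\tau\p_\tau+\frac{n^2-\delta}4 .
\]
Let $\zeta=\tau-|x|^2/\tau\le\tau$, $\mathsf D=\zeta\p_\zeta$ and $\Pi(s)=(s+n/2)^2-\delta/4$. One computes
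\[
\tau\zeta_\tau=2\tau-\zeta,\qquad\tau^2(\zeta_\tau^2-|\nabla\zeta|^2)=\zeta^2,\qquad\tau^2\Box\zeta-(n-1)\tau\zeta_\tau=(n+1)\zeta .
\]
Hence, for $\theta\in\R$,
\begin{equation}\label{ident}
\mathcal P\big(\tau^{-\theta}\Phi(\zeta)\big)=\tau^{-\theta}\Pi(\mathsf D+\theta)\Phi-4\theta\tau^{1-\theta}\Phi' .
\end{equation}

For $\zeta\ge1$ put $y=1-1/\zeta$ and $\Phi_\alpha=y^3\zeta^{-\alpha}$. These and all the following functions of $\zeta$ are extended by zero to $\zeta<1$, so $\Phi_\alpha\in C^2$. Since $\mathsf Dy=1-y$,
\begin{equation}\label{Phi}
\mathcal P\Phi_\alpha=\zeta^{-\alpha}\{6y(1-y)^2+3(n-1-2\alpha)y^2(1-y)+\Pi(-\alpha)y^3\}.
\end{equation}
If $\alpha\le\alpha_1:=\min\{1,\alpha_0\}$, this is positive for $\zeta>1$. If $\alpha<\alpha_*$, it is at least $cy\zeta^{-\alpha}$.

For $\alpha<\alpha_*$ let $\theta_\alpha=1-(p-1)\alpha>0$. Then
\[
\Phi_{\alpha-\theta_\alpha}'\ge(1-p\alpha)\Phi_\alpha^p,\qquad\tau^{-\theta_\alpha}|\Pi(\mathsf D+\theta_\alpha)\Phi_{\alpha-\theta_\alpha}|\le Cy\zeta^{-\alpha}.
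\]
By \eqref{ident} and \eqref{Phi}, for a small $c_\alpha>0$ the function $W_\alpha:=\Phi_\alpha-c_\alpha\tau^{-\theta_\alpha}\Phi_{\alpha-\theta_\alpha}$ satisfies
\begin{equation}\label{Wa}
0\le W_\alpha\le\Phi_\alpha,\qquad\mathcal PW_\alpha\ge c\big(y\zeta^{-\alpha}+\tau^{(p-1)\alpha}\Phi_\alpha^p\big).
\end{equation}

We claim that for small $\e$ there is $W^\e\in C^2$, vanishing for $\zeta\le1$, such that
\begin{equation}\label{bar}
\mathcal PW^\e-\tau^{(p-1)\beta}|W^\e|^p\ge\e\,e_0(\zeta).
\end{equation}
Here $e_0$ is continuous, positive for $\zeta>1$, and independent of $\e$. If $\beta<\alpha_*$, the inequality holds for all $\tau\ge1$. If $\beta>\alpha_*$, it holds for $\tau\le T$, provided that the left side of \eqref{law} is smaller than a fixed positive constant.

If $\beta<\alpha_*$, we simply take $W^\e=\e W_\beta$.

If $\beta>\alpha_*$, choose $\beta'\in(\alpha_*,\beta]$ with $\theta:=1-(p-1)\beta'>0$. Put $\alpha=p\alpha_*-(p-1)\beta'<\alpha_*$ and $X(\zeta)=\int_1^\zeta\Phi_{\alpha_1}^p$. For $\zeta\le T$,
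\[
X\le C\ell_T\,y^3\zeta^{1-p\alpha_*},\qquad|\mathsf DX|+|\mathsf D^2X|\le Cy\,\zeta^{1-p\alpha_*}.
\]
Since $1-p\alpha_*-\theta=-\alpha$, it follows from \eqref{ident} and \eqref{Wa} that $Y:=C_1\ell_TW_\alpha-\tau^{-\theta}X$ satisfies, for a large constant $C_1$,
\[
|Y|\le C\ell_T\Phi_\alpha,\qquad\mathcal PY\ge4\theta\tau^{(p-1)\beta'}\Phi_{\alpha_1}^p+\ell_T\tau^{(p-1)\alpha}\Phi_\alpha^p .
\]
Take $W^\e=\e\Phi_{\alpha_1}+AY$ with $A=2^p\theta^{-1}\e^pT^{(p-1)(\beta-\beta')}$. For $\tau\le T$,
\[
\tau^{(p-1)\beta}|W^\e|^p\le A\theta\tau^{(p-1)\beta'}\Phi_{\alpha_1}^p+C\big(A\ell_TT^{\beta-\alpha}\big)^{p-1}A\ell_T\tau^{(p-1)\alpha}\Phi_\alpha^p .
\]
The number $A\ell_TT^{\beta-\alpha}$ is a constant multiple of the left side of \eqref{law}. When it is small, the right side above is at most $A\mathcal PY$. Then \eqref{bar} holds with $e_0=\mathcal P\Phi_{\alpha_1}$.

\medskip
\noindent\emph{Step 2: lower bounds.} Let $v^\e$ be the mean of $\tau^{-(n-1)/2}W^\e(x-x_0,t)$ over $x_0\in B_{R_0}$. It has zero data and vanishes outside
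\[
\Omega=\{t>0,\ |x|<R_0+\sqrt{t(t+1)}\}.
\]
This set contains its future, contains $\C_{R_0}\cap\{t>0\}$, and is contained in $\C_R$. By concavity and \eqref{bar}, $d[v^\e]\ge\e e_1$, where $e_1\ge0$ is continuous, independent of $\e$, and positive in $\Omega$.

Take $\chi$ and $\Gamma$ as in \eqref{Gamma}, with $T'=2$ and with $R_0$ in place of $R+r$. For large $C_2$, the function $z=f+tg_1+C_2\chi\Gamma$ satisfies $Pz\ge\Gamma$ and $|z|\le C\Gamma$ for $t\le2$. So for small $\e$,
\[
d[2\e\psi(t/2)z]\ge-C\e\one_{\C_{R_0}\cap\{1\le t\le2\}} .
\]
The set on the right is a compact subset of $\Omega$. By concavity, $\bar v=\frac12v^{C_3\e}+\e\psi(t/2)z$ is a supersolution with strict set $\Omega$ if $C_3$ is a large constant. Theorem~\ref{thm:flex} now gives the first assertion of Theorem~\ref{thm:scale} and the lower bound in the second.

\medskip
\noindent\emph{Step 3: upper bounds.} The bounds of \cite{LST} are stated for energy solutions and do not contain the logarithm, so we give a direct proof. It uses the test functions of \cite{YZ,PT} in the manner of \cite{ISW}.

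Let $v$ be a weak solution for $\tau<4T$, supported in $\C_R$, with $T$ large. Because of the support condition, test functions need not have compact support in $x$. Let $\Sigma=\C_R\cap\{T\le\tau\le2T\}$. We test with a high power of a cut-off in $\tau/T$ which is supported in $(\frac12,3)$ and equals $1$ on $[1,2]$. H\"older's inequality gives
\begin{equation}\label{univ}
\|v\|_{L^p(\Sigma)}\le CT^{\frac{\mu_1}2-\frac2{p-1}+\frac{n+1}p}=CT^{-\beta-\frac{n-1}2+\frac{n+1}p}.
\end{equation}

For $1/T\le\lambda\le1$ let
\[
\varphi_\lambda=\lambda^{\frac{n-3}2+\frac1{p'}}\sqrt{\lambda\tau}\,K_{\sqrt\delta/2}(\lambda\tau)\,\phi_1(\lambda x),\qquad\phi_1(x)=\int_{S^{n-1}}e^{x\cdot\omega}dS_\omega,
\]
where $K_\nu$ is the modified Bessel function. Then $\varphi_\lambda>0$ and $P\varphi_\lambda=0$. From $zK_\nu'=-\nu K_\nu-zK_{\nu-1}$ and the sign conditions on $f$ and $h$,
\[
D(\varphi_\lambda)=\lambda^{\frac n2-\frac1p}\int\big\{K_{\sqrt\delta/2}(\lambda)h+\lambda K_{\sqrt\delta/2-1}(\lambda)f\big\}\phi_1(\lambda x)\,dx\ge c\lambda^{\alpha_0-\frac1p}.
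\]
Put $s=\tau+R-|x|$, so that $1\le s\le CT$ on $\Sigma$. We use the standard bounds $\phi_1(x)\le C(1+|x|)^{-(n-1)/2}e^{|x|}$ and $K_\nu(z)+|K_\nu'(z)|\le Cz^{-1/2}e^{-z}$ for $z\ge1$. Together with $\lambda T\le(1+\lambda|x|)(1+\lambda s)$, they give
\[
\big|P\big(\psi(\tfrac\tau{2T})\varphi_\lambda\big)\big|\le CT^{-\frac{n+1}2}\lambda^{1/p'}e^{-\lambda s/2}\,\one_\Sigma\quad\text{on }\C_R .
\]
Test with $\psi(\frac\tau{2T})\sum_{\lambda\in\mathcal S}\varphi_\lambda$, where $\mathcal S\subset[1/T,1]$ is finite, and use \eqref{univ}. We obtain
\[
\e\sum_{\lambda\in\mathcal S}\lambda^{\alpha_0-\frac1p}\le CT^{\frac1p-\beta}\Big\|\sum_{\lambda\in\mathcal S}\lambda^{1/p'}e^{-\lambda s/2}\Big\|_{L^{p'}(1\le s\le CT)}.
\]
The choices $\mathcal S=\{1\}$ and $\mathcal S=\{1/T\}$ give $\e\le CT^{\alpha_*-\beta}$. If $\alpha_0=1/p$, let $\mathcal S$ consist of all powers of $2$ in $[1/T,1]$. The sum inside the norm is then at most $Cs^{-1/p'}$, so $\e\ln T\le CT^{1/p-\beta}(\ln T)^{1/p'}$. In every case the left side of \eqref{law} is bounded, which is the upper bound. \qed

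\subsection{Proof for Theorem \ref{thm:strauss}}

Here $\mu_1=\mu_2=0$, $\delta=1$, $p_{0,1}(n)=p_S(n)$ and $\beta=\frac2{p-1}-\frac{n-1}2$. Thus
\[
p<p_S(n)\iff\beta>\frac1p,\qquad p<\frac{n-1}{n-3}\iff\beta>\frac{n-5}2 .
\]
Inserting $p=\frac n{n-2}$ shows that $p_S(n)\ge\frac n{n-2}$ for $n\ge4$. Inserting $p=\frac{n-1}{n-3}$ shows that $\frac{n-1}{n-3}<p_S(n)$ exactly when $n^2-8n+11>0$, that is, when $n\ge7$.

\medskip
\noindent\emph{Existence.} The case $p>p_S(n)$ is contained in Theorem~\ref{thm:scale}. Let $p>\frac{n-1}{n-3}$, and put $\alpha=1+\frac2{p-1}<n-2$. Choose $\sigma>0$ with $5\sigma^2<n-2-\alpha$, and put
\[
Z=\chi\varrho^{-\alpha},\qquad\chi=\sqrt{1+t^2}-1,\qquad\varrho=\sqrt{1+\sigma^2t^2+|x|^2}.
\]
We have $t\chi'\le2\chi$ and
\[
-\Delta\varrho^{-\alpha}\ge\alpha(n-2-\alpha)\varrho^{-\alpha-2},\qquad\p_t\varrho^{-\alpha}=-\alpha\sigma^2t\varrho^{-\alpha-2},\qquad\p_t^2\varrho^{-\alpha}\ge-\alpha\sigma^2\varrho^{-\alpha-2}.
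\]
Therefore
\[
\Box Z\ge\chi''\varrho^{-\alpha}+\alpha(n-2-\alpha-5\sigma^2)\chi\varrho^{-\alpha-2}>0\quad\text{for }t\ge0 .
\]
Since $\chi\le\varrho/\sigma$, we also have $Z^p\le C\chi\varrho^{-\alpha-2}\le C\Box Z$.

The function $Z$ has zero data, and $\psi(t)(f+tg)$ has compact support. Hence, for large $C_1$ and small $\e$,
\[
\bar u=\e\{\psi(t)(f+tg)+C_1Z\}
\]
is a supersolution on $[0,\infty)$ with strict set $\{t>0\}$. As $p>\frac n{n-2}$, case (A) of Theorem~\ref{thm:flex} gives a global weak solution.

\medskip
\noindent\emph{Non-existence.} Suppose that $u$ is a weak solution on $[0,\infty)$. Put $\psi_T=\psi(|x|/T)\psi(t/T)$. Testing with a high power of $\psi_{2T}$, and using $f=0$ and $g\ge0$, we get
\begin{equation}\label{univ2}
\|u\|_{L^p(B_T\times(0,T))}\le CT^{-\beta-\frac{n-1}2+\frac{n+1}p}.
\end{equation}

Choose $s_0\in(0,1)$ such that $g\not\equiv0$ on $\{|x|>s_0\}$, and take $0\le\theta\in C_0^\infty((0,s_0))$ with $\theta\not\equiv0$. With $r=|x|$, consider the smooth free wave
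\begin{align*}
\varphi=\int_{S^{n-1}}\theta'(x\cdot\omega-t)\,dS_\omega
&=|S^{n-2}|\,r^{2-n}\int\theta'(s)\,[r^2-(t+s)^2]_+^{\frac{n-3}2}ds\\
&=(n-3)|S^{n-2}|\,r^{2-n}\int\theta(s)(t+s)\,[r^2-(t+s)^2]_+^{\frac{n-5}2}ds .
\end{align*}
For $t\ge0$ it is non-negative and vanishes for $r\le t$. Moreover $\varphi(x,0)>0$ for $r>s_0$. So $D(\psi_T\varphi)$ is a positive constant for large $T$.

Where $\Box(\psi_T\varphi)\ne0$ we have $T/2\le r\le T$ and $r\ge t$. Using the first formula for $r-t\le2$ and the second for $r-t\ge2$, we find there
\[
T^{-1}\varphi+|\nabla_{x,t}\varphi|\le CT^{-\frac{n-1}2}(1+r-t)^{\frac{n-7}2}.
\]
Hence $|\Box(\psi_T\varphi)|\le CT^{-(n+1)/2}(1+r-t)^{(n-7)/2}$. Testing with $\psi_T\varphi$ and using \eqref{univ2}, we conclude that
\[
\e\le CT^{\frac1p-\beta}\Big(\int_1^{2T}s^{\frac{n-7}2p'}ds\Big)^{1/p'}\le CT^{\max\{\frac1p,\frac{n-5}2\}-\beta}\ln T .
\]
If $p<p_W(n)$, the right side tends to zero as $T\to\infty$, which is a contradiction. \qed

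\begin{thebibliography}{99}\small

\bibitem{BP} Baras, P. and Pierre, M. (1985). Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 2(3), 185--212.

\bibitem{BV} Buckmaster, T. and Vicol, V. (2019). Nonuniqueness of weak solutions to the Navier--Stokes equation. Ann. of Math., 189, 101--144.

\bibitem{Dab15} D'Abbicco, M. (2015). The threshold of effective damping for semilinear wave equations. Math. Methods Appl. Sci., 38(6), 1032--1045.

\bibitem{Dab20} D'Abbicco, M. (2020). The semilinear Euler--Poisson--Darboux equation: a case of wave with critical dissipation. arXiv:2008.08703.

\bibitem{DS} De Lellis, C. and Sz\'ekelyhidi, L. (2009). The Euler equations as a differential inclusion. Ann. of Math., 170, 1417--1436.

\bibitem{Fef} Fefferman, C. (1971). The multiplier problem for the ball. Ann. of Math., 94, 330--336.

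\bibitem{GLS} Georgiev, V., Lindblad, H. and Sogge, C. D. (1997). Weighted Strichartz estimates and global existence for semilinear wave equations. Amer. J. Math., 119, 1291--1319.

\bibitem{GO} Gimperlein, H. and Oberguggenberger, M. (2023). Solutions to semilinear wave equations of very low regularity. arXiv:2302.13772.

\bibitem{HL} He, D. and Lai, N. A. (2025). Morawetz type estimate for damped wave equation in $\R^n$ ($n\ge4$) and its application. arXiv:2505.05268.

\bibitem{HLY} He, D., Li, Q. and Yin, H. (2025). Global small data weak solutions of 2-D semilinear wave equations with scale-invariant damping, II. arXiv:2503.19438.

\bibitem{HSZ} He, D., Sun, Y. and Zhang, K. (2024). Global existence of small data weak solutions to the semilinear wave equations with time-dependent scale-invariant damping. arXiv:2405.08407.

\bibitem{ISW} Ikeda, M., Sobajima, M. and Wakasa, K. (2019). Blow-up phenomena of semilinear wave equations and their weakly coupled systems. J. Differential Equations, 267, 5165--5201.

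\bibitem{Kei} Keich, U. (1999). On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$. Bull. London Math. Soc., 31, 213--221.

\bibitem{LST} Lai, N. A., Schiavone, N. M. and Takamura, H. (2020). Heat-like and wave-like lifespan estimates for solutions of semilinear damped wave equations via a Kato's type lemma. J. Differential Equations, 269, 11575--11620.

\bibitem{LY} Li, Q. and Yin, H. (2026). Global existence of small data solutions to 3-D semilinear Euler--Poisson--Darboux equations. arXiv:2607.04575; part II, arXiv:2611.33968.

\bibitem{Lit} Littman, W. (1963). The wave operator and $L_p$ norms. J. Math. Mech., 12, 55--68.

\bibitem{MP} Mitidieri, E. and Pohozaev, S. I. (2001). A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. Proc. Steklov Inst. Math., 234.

\bibitem{Pac} Pacard, F. (1993). Existence and convergence of positive weak solutions of $-\Delta u=u^{n/(n-2)}$ in bounded domains of $\R^n$, $n\ge3$. Calc. Var. Partial Differential Equations, 1, 243--265.

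\bibitem{Pal} Palmieri, A. (2018). Global existence of solutions for semi-linear wave equation with scale-invariant damping and mass in exponentially weighted spaces. J. Math. Anal. Appl., 461(2), 1215--1240.

\bibitem{PT} Palmieri, A. and Tu, Z. (2019). Lifespan of semilinear wave equation with scale invariant dissipation and mass and sub-Strauss power nonlinearity. J. Math. Anal. Appl., 470(1), 447--469.

\bibitem{QZ} Qu, P. and Zhang, M. (2026). Sharp non-uniqueness of weak solutions to the semilinear wave equation. arXiv:2609.15442.

\bibitem{SW} Shao, K. and Wang, C. (2022). Global solutions with small initial data to semilinear wave equations with energy supercritical powers. arXiv:2211.01594.

\bibitem{Sid} Sideris, T. C. (1984). Nonexistence of global solutions to semilinear wave equations in high dimensions. J. Differential Equations, 52, 378--406.

\bibitem{YZ} Yordanov, B. T. and Zhang, Q. S. (2006). Finite time blow up for critical wave equations in high dimensions. J. Funct. Anal., 231(2), 361--374.

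\bibitem{Zhang} Zhang, Q. S. (2001). A blow-up result for a nonlinear wave equation with damping: the critical case. C. R. Acad. Sci. Paris S\'er. I Math., 333(2), 109--114.

\bibitem{Zhou} Zhou, Y. (2007). Blow up of solutions to semilinear wave equations with critical exponent in high dimensions. Chinese Ann. Math. Ser. B, 28, 205--212.

\bibitem{ZL} Zhou, Z. and Lu, Y. (2026). Global solutions to semilinear wave equations with space-time weights. arXiv:2612.20955.

\end{thebibliography}

\end{document}
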